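\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\length}{\mathrm{length}}
\newcommand{\area}{\mathrm{area}}
\newcommand{\Tan}{\mathrm{T}}
\newcommand{\cu}{c_{\mathrm{u}}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title[Winding numbers and Tonelli periodic orbits]{On winding numbers and Tonelli periodic orbits\\ with low energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Asselle and Mazzucchelli about a Tonelli Lagrangian $L$ on a closed surface: each energy level in $(e_0(L),\cu(L))$ carries a periodic orbit that locally minimizes the free-period action, and almost each such level carries infinitely many periodic orbits. The first proof rests on one inequality, obtained by slicing a multicurve according to its winding number. It requires neither geometric measure theory nor an analysis of tangencies. The second proof replaces the iteration theory of the Morse index by an averaging argument.
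\tableofcontents
\end{abstract}

\maketitle

\section{Introduction}

At high energy, the orbits of a convex Lagrangian system are the geodesics of a Finsler metric, and closed ones can be sought by minimizing length. At low energy the action is unbounded from below in every homotopy class of loops. On surfaces, local minimizers exist nonetheless, and they force the existence of many other periodic orbits. The aim of this paper is to derive these two facts by elementary means.

Let $M$ be a closed connected surface and $L:\Tan M\to\R$ a Tonelli Lagrangian, that is, a smooth function that is fiberwise superlinear and has positive-definite fiberwise Hessian. We call orbits the solutions of its Euler-Lagrange equation. They preserve the energy $E(q,v)=L_v(q,v)v-L(q,v)$. The periodic orbits with energy $k$ are the critical points of the free-period action functional
\[
\SSS_k(\gamma)=\int_0^\tau \big[L(\gamma,\dot\gamma)+k\big]\,\diff t,
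\]
which is defined on the absolutely continuous loops $\gamma:\R/\tau\Z\to M$ of any period $\tau>0$. The energies of interest lie between the two values
\begin{align*}
e_0(L)&=\max_{q\in M}E(q,0),\\
\cu(L)&=\sup\big\{k\ \big|\ \SSS_k(\gamma)<0\text{ for some smooth contractible loop }\gamma\big\}.
\end{align*}

The first statement that we reprove is the main theorem of Asselle and Mazzucchelli \cite[Theorem~1.1]{AM19}.

\begin{thm}\label{t:min}
For each $k\in(e_0(L),\cu(L))$ there is a periodic orbit $\gamma$ with energy $k$ and $\SSS_k(\gamma)<0$ that locally minimizes $\SSS_k$ among absolutely continuous loops of arbitrary period. The orbit $\gamma$ is simple if $M$ is orientable, and otherwise it lifts to a simple loop in the orientation double cover.
\end{thm}

For electromagnetic Lagrangians this goes back to Taimanov \cite{Tai91,Tai92}, whose idea of minimizing the action among the boundaries of regions of $M$ underlies all the proofs we know, including ours. The difficulty is that a minimizing sequence of boundaries may degenerate. Contreras, Macarini, and Paternain \cite{CMP04} dealt with it through the regularity theory of almost minimal currents. The proof in \cite{AM19} works instead with broken orbits, and bounds the number of their corners by a long combinatorial study of tangencies. It yields an orbit that is simple in some finite cover. The sharper conclusion above is due to Asselle, Benedetti, and Mazzucchelli \cite{ABM21}, who rely on the compactness theorem of \cite{AM19}.

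Our proof, which is entirely contained in Section~\ref{s:min}, never constructs a minimizing boundary. We show that a boundary with almost minimal action is also almost minimal among \emph{all} homologous multicurves in a neighborhood of small area, embedded or not (Lemma~\ref{l:key}). The uniform limit of a single component of a minimizing sequence is then a local minimizer, and its smoothness and simplicity follow. The tool is the slicing of a multicurve by its winding number. This is an elementary case of the coarea formula \cite{FR60}, and an equivalent decomposition is used in \cite[Section~2]{ABM21} to find a boundary with negative action. As far as we know, its use as a substitute for the compactness and regularity arguments is new.

The second statement is \cite[Theorem~1.2]{AM19}. Here orbits are counted up to time translation and iteration.

\begin{thm}\label{t:mult}
For almost all $k\in(e_0(L),\cu(L))$, there are infinitely many periodic orbits $\gamma$ with energy $k$ and $\SSS_k(\gamma)<0$.
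\end{thm}

The electromagnetic case is due to Abbondandolo, Macarini, Mazzucchelli, and Paternain \cite{AMMP17}, after the non-degenerate case in \cite{AMP15}. In Section~\ref{s:mult} we keep their minimax scheme, which combines ideas of Bangert \cite{Ban80} with Struwe's monotonicity argument \cite{Str90,Con06}, and simplify it in two places. First, the fact that high iterates of an orbit are not mountain passes is proved in \cite{AMMP17,AM19}, in every dimension, by Gromoll-Meyer theory. On a surface we obtain it by averaging a nearby graph over its translates; for Riemannian geodesics on surfaces, a geometric proof of this fact was given in \cite[Theorem~2]{Ban80}. Second, we apply the monotonicity argument to a countable dense family of endpoints, so that the local minimizer need not be followed as the energy varies.

No result of the papers above is used in the proofs. We do not discuss the extension to non-exact magnetic forms given in \cite[Section~6]{AM19}.

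\section{Local minimizers of the action}\label{s:min}

\subsection{The Maupertuis action}

Passing to the orientation double cover changes neither $e_0(L)$ nor $\cu(L)$. Periodic orbits of the cover project to periodic orbits with the same energy and action, in a finite-to-one way. Local minimizers project to local minimizers, because nearby loops lift. Hence we assume throughout that $M$ is oriented. We fix an auxiliary Riemannian metric and an energy $k\in(e_0(L),\cu(L))$. All curves are absolutely continuous. A \textbf{multicurve} is a finite family of loops, with repetitions allowed, and its action is the sum of their actions.

Let $H$ be the Hamiltonian dual to $L$. As in the classical Maupertuis principle, we set
\[
F(q,v):=\max\big\{p(v)\ \big|\ H(q,p)\leq k\big\},\qquad
\A(\gamma):=\int F(\gamma,\dot\gamma)\,\diff t .
\]
From now on ``action'' means $\A$. The 1-form $\theta_q:=L_v(q,0)$ satisfies $H(q,\theta_q)=E(q,0)<k$. It thus lies in the interior of the convex set $\{H(q,\cdot)\leq k\}$, whose boundary is smooth and positively curved. Therefore $F-\theta$ is a Finsler metric, and for some $a>0$
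\begin{equation}\label{e:coercive}
F(q,v)\geq\theta_q(v)+2a|v|.
\end{equation}
Being a Finsler length plus the integral of a 1-form, $\A$ is invariant under orientation-preserving reparametrizations, continuous in the $W^{1,1}$ topology, and lower semicontinuous along uniformly convergent equi-Lipschitz sequences.

By Fenchel's inequality, $F\leq L+k$, with equality on $E^{-1}(k)$. In particular, $F$ and $L+k$ have the same differential at the points of $E^{-1}(k)$. Each ray from the origin of $\Tan_qM$ meets $E^{-1}(k)$ exactly once, so every non-constant curve has a Lipschitz reparametrization with energy $k$ almost everywhere. Thus $\A\leq\SSS_k$, equality holds for curves parametrized with energy $k$, and the smooth immersed extremals of $\A$ are the reparametrized orbits with energy $k$.

\begin{lem}\label{l:regular}
If a multicurve minimizes $\A$ in its homology class in an open set $N\subset M$, then each of its non-constant components, parametrized with energy $k$, is a periodic orbit.
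\end{lem}

\begin{proof}
Such a component $\gamma$ is Lipschitz, and $\SSS_k(\gamma)=\A(\gamma)\leq\A(\zeta)\leq\SSS_k(\zeta)$ for all nearby loops $\zeta$. Hence it is a weak solution of the Euler-Lagrange equation, and $L_v(\gamma,\dot\gamma)$ is Lipschitz. Inverting the Legendre transform, we see that $\gamma$ is $C^1$, and then smooth.
\end{proof}

Every 1-form agrees at any given point with the differential of a function. By compactness, there is $r>0$ such that each ball of radius $r$ carries a function $f$ with $|\diff f-\theta|\leq a$. On that ball, $F-\diff f$ is a Finsler metric and
\begin{equation}\label{e:local}
F(q,v)\geq \diff f(q)v+a|v|.
\end{equation}
In particular, \emph{loops shorter than $r$ have non-negative action}.

\subsection{Almost minimal boundaries}

A \textbf{region} is a compact subsurface $\Sigma\subseteq M$ with piecewise smooth boundary, possibly empty or disconnected. We see its oriented boundary $\partial\Sigma$ as a multicurve. Fix $b>\max|\diff\theta|$. Since $\int_{\partial\Sigma}\theta=\int_\Sigma\diff\theta=-\int_{M\setminus\Sigma}\diff\theta$, inequality~\eqref{e:coercive} gives
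\begin{equation}\label{e:stokes}
\A(\partial\Sigma)\geq 2a\,\length(\partial\Sigma)-b\min\{\area(\Sigma),\area(M\setminus\Sigma)\}.
\end{equation}
We set
\[
\mu:=\inf_\Sigma\A(\partial\Sigma)>-\infty,\qquad \delta:=2ar/b.
\]

\begin{lem}\label{l:small}
If a region $\Sigma$ or its complement has area less than $\delta$, then $\A(\partial\Sigma)\geq0$.
\end{lem}

\begin{proof}
If $\length(\partial\Sigma)\geq r$, apply~\eqref{e:stokes}. Otherwise, every component of $\partial\Sigma$ is shorter than $r$.
\end{proof}

A multicurve is \textbf{generic} when it is smoothly immersed and its only multiple points are finitely many transverse double points. Generic multicurves are $W^{1,1}$-dense. Suppose that a generic multicurve $\zeta$ bounds a singular 2-chain. At each point $q$ outside $\zeta$, this chain defines an integer $u(q)\in H_2(M,M\setminus\{q\})\cong\Z$, the \textbf{winding number}. The function $u$ is locally constant, and increases by one when $\zeta$ is crossed from right to left. Around a double point it takes the values $j-1,j,j+1,j$ in cyclic order, for some $j$. Therefore the closure $\Omega_j$ of $\{u\geq j\}$ is a region. Cut $\zeta$ at its double points. Each resulting piece belongs, with its orientation, to exactly one of the boundaries $\partial\Omega_j$, namely the one for which $j$ is the value of $u$ on its left. Hence
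\begin{equation}\label{e:slice}
\A(\zeta)=\sum_{j\in\Z}\A(\partial\Omega_j),
\end{equation}
where only finitely many terms are non-zero.

Since $k<\cu(L)$, some contractible loop has negative action, and we can take it generic. By~\eqref{e:slice}, we infer that
\begin{equation}\label{e:negative}
\mu<0.
\end{equation}

The next lemma is the heart of the proof. Theorem~\ref{t:min} only requires the case $n=1$.

\begin{lem}\label{l:key}
Let $\Sigma$ be a region, $N$ an open neighborhood of $\partial\Sigma$ with area less than $\delta$, and $n\geq1$ an integer. Every multicurve $\zeta$ in $N$ that is homologous in $N$ to $n\,\partial\Sigma$ satisfies $\A(\zeta)\geq n\mu$.
\end{lem}

\begin{proof}
By density, we can assume that $\zeta$ is generic. It bounds a chain $n\Sigma+W$ with $W$ contained in $N$, so outside $N$ its winding number only takes the values $0$ and $n$. Thus $\{u\geq j\}\subset N$ for $j>n$, and $\{u<j\}\subset N$ for $j\leq0$. By Lemma~\ref{l:small}, the corresponding terms in~\eqref{e:slice} are non-negative. Each of the remaining $n$ terms is at least $\mu$.
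\end{proof}

\subsection{The limit of a component}

\begin{prop}\label{p:waist}
There exist a simple periodic orbit $\gamma$ with energy $k$ and negative action, and an open neighborhood $N$ of its image, such that
\begin{equation}\label{e:waist}
\A(\zeta)\geq n\A(\gamma)
\end{equation}
for all $n\geq1$ and all multicurves $\zeta$ in $N$ that are homologous in $N$ to $n\gamma$.
\end{prop}

\begin{proof}
Choose regions $\Sigma_i$ with $\A(\partial\Sigma_i)\to\mu$ and $\A(\partial\Sigma_i)\leq\mu/2<0$. By~\eqref{e:stokes}, their boundaries have length at most $\ell:=b\,\area(M)/(2a)$. At most $\ell/r$ components of $\partial\Sigma_i$ have negative action, so one of them, say $\gamma_i$, satisfies $\A(\gamma_i)\leq\mu r/(2\ell)$. Parametrize the $\gamma_i$ on $\R/\Z$ with constant speed. A subsequence converges uniformly to a Lipschitz loop $\gamma$, and
\[
\A(\gamma)\leq\liminf\A(\gamma_i)<0.
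\]
The image of $\gamma$ has zero area, so it has an open neighborhood $N$ with area less than $\delta$. For large $i$, the loop $\gamma_i$ is homotopic to $\gamma$ within $N$.

Let $\zeta$ be as in the statement. Together with $n$ copies of each component of $\partial\Sigma_i$ other than $\gamma_i$, it forms a multicurve homologous to $n\,\partial\Sigma_i$ in the union of $N$ with a thin neighborhood of $\partial\Sigma_i$. This union still has area less than $\delta$, and Lemma~\ref{l:key} gives
\[
\A(\zeta)+n\big(\A(\partial\Sigma_i)-\A(\gamma_i)\big)\geq n\mu.
\]
Letting $i\to\infty$, we obtain~\eqref{e:waist}.

Now parametrize $\gamma$ with energy $k$, and call $\tau$ the resulting period. By Lemma~\ref{l:regular}, $\gamma$ is a periodic orbit. Suppose that $\gamma(s)=\gamma(t)$ with $s<t<s+\tau$. The two loops $\gamma|_{[s,t]}$ and $\gamma|_{[t,s+\tau]}$ form a multicurve with the same action and homology class as $\gamma$. By Lemma~\ref{l:regular} again they are periodic orbits, so $t-s$ is a period of $\gamma$. Hence $\gamma$ is the $m$-th iterate of a simple periodic orbit $\gamma_0$, for some $m\geq1$. If $\zeta$ is homologous in $N$ to $n\gamma_0$, then~\eqref{e:waist} applied to $m$ copies of $\zeta$ gives $\A(\zeta)\geq n\A(\gamma_0)$. We can therefore replace $\gamma$ by $\gamma_0$.
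\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:min}]
Let $\gamma$ and $N$ be given by Proposition~\ref{p:waist}. A loop $\zeta$ that is uniformly close to $\gamma$, once both periods are rescaled to $1$, is homotopic to $\gamma$ within $N$. Hence $\SSS_k(\zeta)\geq\A(\zeta)\geq\A(\gamma)=\SSS_k(\gamma)$, and the last quantity is negative.
\end{proof}

\begin{rem}
The assumption $k<\cu(L)$ entered only through~\eqref{e:negative}, for which a null-homologous loop with negative action suffices. On an orientable surface, the proof therefore gives a simple local minimizer for all $k\in(e_0(L),c_0(L))$, where $c_0(L)$ is the Ma\~n\'e critical value of the universal abelian cover. This recovers part of \cite[Theorem~1.1]{ABM21}.
\hfill\qed
\end{rem}

\section{Infinitely many periodic orbits}\label{s:mult}

We consider $\A$ on the space $\Lambda:=W^{1,1}(\R/\Z,M)$, rescaling periods when needed, and we denote by $\gamma^n$ the $n$-th iterate of a loop $\gamma$. The space $\Lambda$ is separable and locally path-connected, and its components are the free homotopy classes. Two loops are \textbf{joined below $c$} when they lie in the same path component of $\{\A<c\}$. Every loop is a monotone reparametrization of a constant-speed one, and linear interpolation of the parameters connects the two with constant action. We can therefore ignore parametrizations when joining loops.

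An energy $k\in(e_0(L),\cu(L))$ will be called \textbf{exceptional} when only finitely many non-iterated periodic orbits have energy $k$ and negative action. We have to show that the exceptional energies form a null set.

\subsection{High iterates are not mountain passes}

We begin with a homotopy due to Bangert \cite{Ban80}.

\begin{lem}\label{l:bangert}
For any homotopic loops $\alpha_0,\alpha_1$ there is a constant $C$ such that, for all $n\geq1$, the iterates $\alpha_0^n$ and $\alpha_1^n$ are joined below $n\max\{\A(\alpha_0),\A(\alpha_1)\}+C$.
\end{lem}

\begin{proof}
Choose a smooth path $\sigma$, with reverse $\bar\sigma$, and a homotopy with fixed base point from $\alpha_0$ to $\sigma*\alpha_1*\bar\sigma$. Set $\omega_j:=\alpha_0^{n-j}*\sigma*\alpha_1^j*\bar\sigma$. We pass from $\omega_j$ to $\omega_{j+1}$ by applying the homotopy to the last copy of $\alpha_0$ and then retracting $\bar\sigma*\sigma$. Retracting $\sigma$ connects $\omega_0$ to $\alpha_0^n$ and $\omega_n$ to $\alpha_1^n$. At each stage, the loop consists of $n-1$ copies of $\alpha_0$ or $\alpha_1$ and of a remainder whose action is bounded independently of $n$.
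\end{proof}

Let $\beta$ be a non-iterated periodic orbit with energy $k$. Since $M$ is oriented, there is an immersion $\Psi:\R/\Z\times(-1,1)\to M$ such that $\Psi(\cdot,0)$ parametrizes $\beta$. For an $n$-periodic Lipschitz function $x:\R\to(-1,1)$, we call the loop $t\mapsto\Psi(t,x(t))$, $t\in\R/n\Z$, a \textbf{graph over $\beta^n$}. Its \textbf{size} is $\|x\|:=\|x\|_\infty+\|\dot x\|_\infty$.

\begin{lem}\label{l:iterates}
Assume that $k$ is exceptional and $\A(\beta)<0$. For each large enough $n$ there is $\kappa>0$ such that any two graphs over $\beta^n$ with size less than $\kappa$ and action less than $\A(\beta^n)$ are joined below $\A(\beta^n)$.
\end{lem}

\begin{proof}
The action of a graph is $\A(\beta^n)+I_n(x)$, where
\[
I_n(x)=\int_0^nG(t,x,\dot x)\,\diff t,\qquad
G(t,y,w)=F(\Psi,\Psi_t+w\Psi_y)-F(\Psi,\Psi_t)\big|_{y=0}.
\]
The function $G$ is smooth, $1$-periodic in $t$, and satisfies $G_{ww}>0$. Its extremals give reparametrized orbits with energy $k$, and $x=0$ is one of them. Consider the second variation
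\[
Q(z)=\int\big(G_{ww}\dot z^2+2G_{wy}z\dot z+G_{yy}z^2\big)\,\diff t,
\]
with coefficients evaluated at $(t,0,0)$ and integral taken over $\R$. We write $Q_n$ for the same integral over $[0,n]$. For fixed $n$,
\begin{equation}\label{e:hessian}
\big|\diff^2I_n(x)[z,z]-Q_n(z)\big|\leq o(1)\,\|z\|^2_{W^{1,2}}\qquad\text{as }\|x\|\to0.
\end{equation}

\smallskip
\noindent\textbf{Case 1:} \emph{$Q(\varphi)<0$ for some smooth compactly supported $\varphi$.}
For large $n$, integer translates of $\varphi$ give two $n$-periodic functions $\varphi_1,\varphi_2$ with disjoint supports, and $Q_n$ is negative definite on their span. Fix $s_0>0$ so small that $I_n<0$ on the circle $\{s_1\varphi_1+s_2\varphi_2\ |\ s_1^2+s_2^2=s_0^2\}$ and, by~\eqref{e:hessian}, that $s\mapsto I_n(x+s\varphi_1)$ is concave on $[-s_0,s_0]$ for all small $x$. For one choice of sign, $I_n$ does not increase along the segment from $x$ to $x\pm s_0\varphi_1$. If $\|x\|$ is small enough, $I_n$ is negative on the segment from there to $\pm s_0\varphi_1$. So every small $x$ with $I_n(x)<0$ is connected to the circle within $\{I_n<0\}$.

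\smallskip
\noindent\textbf{Case 2:} \emph{$Q\geq0$ on compactly supported functions.}
A compactly supported $z\in W^{1,2}(\R)$ with $Q(z)=0$ minimizes $Q$, hence solves the Jacobi equation on $\R$, hence vanishes. Thus $Q$ is positive definite on $W^{1,2}_0([0,2n])$. It is then coercive there, being a compact perturbation of a coercive form. An $n$-periodic function that vanishes at some $t_0\in[0,n]$ restricts to an element of $W^{1,2}_0([t_0,t_0+n])$. By~\eqref{e:hessian}, for each $n\geq1$ there is therefore $\kappa_n>0$ such that
\begin{equation}\label{e:convex}
\begin{gathered}
\text{$I_n$ is convex on the segment from $x_0$ to $x_1$}\\
\text{whenever $\|x_0\|,\|x_1\|<\kappa_n$ and $x_0-x_1$ has a zero.}
\end{gathered}
\end{equation}

Let $\|x\|<\kappa_n$ and $I_n(x)<0$. The translates $x(\cdot+j)$, $j\in\Z$, have the same size, the same mean, and the same value of $I_n$. Two functions with the same mean agree somewhere, so $I_n\leq I_n(x)$ on the convex hull of these translates. Hence $x$ is connected within $\{I_n<0\}$ to the average
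\[
\bar x:=\frac1n\sum_{j=0}^{n-1}x(\cdot+j),
\]
which is $1$-periodic and satisfies $\|\bar x\|\leq\|x\|$ and $I_1(\bar x)<0$.

No non-zero Jacobi field vanishes at both $0$ and $1$. By the implicit function theorem, there is a smooth family of extremals $z_s:[0,1]\to\R$, for $|s|\leq s_0$, with $z_s(0)=z_s(1)=s$, $z_0=0$, and $\|z_s\|<\kappa_1$. We extend them periodically and set $g(s):=I_1(z_s)$. The derivative
\[
g'(s)=G_w(0,s,\dot z_s(1^-))-G_w(0,s,\dot z_s(0^+))
\]
vanishes only when $z_s$ has no corner, that is, when its graph is a periodic orbit. The finitely many non-iterated periodic orbits with negative action lift to disjoint embedded circles in $E^{-1}(k)$. After reducing $s_0$, we thus have $g'(s)\neq0$ for $0<|s|\leq s_0$.

Take $\kappa:=\min\{\kappa_n,\kappa_1,s_0\}$, assume that $\|x\|<\kappa$, and put $s:=\bar x(0)$. On the segment from $\bar x$ to $z_s$, the function $I_1$ is convex by~\eqref{e:convex} and has zero derivative at $z_s$, so it does not increase. In particular $g(s)<0=g(0)$, and $g$ keeps decreasing as $s$ moves away from $0$. Therefore $\bar x$ is connected within $\{I_1<0\}$ to $z_{s_0}$ or $z_{-s_0}$. Iterating this path, we connect $x$ within $\{I_n<0\}$ to the same function. If only one of $g(\pm s_0)$ is negative, we are done. If both are, Lemma~\ref{l:bangert} joins the $n$-th iterates of the graphs of $z_{\pm s_0}$ below $n\A(\beta)$ for all large $n$.
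\end{proof}

\subsection{Curve shortening}

By~\eqref{e:local}, the action of a short curve differs from a Finsler length by a term that depends only on its endpoints. The local theory of Finsler geodesics \cite[Chapter~6]{BCS00} therefore provides $\rho\in(0,r)$ and $K\geq1$ with the following properties. Any two points with $\dist(q,q')\leq\rho$ are joined by a \textbf{segment} $[q,q']$ of length at most $K\dist(q,q')$, which is a reparametrized orbit with energy $k$ if $q\neq q'$. Parametrized on $[0,1]$ with constant speed, it depends continuously on $(q,q')$ in the $C^1$ topology. Every curve from $q$ to $q'$ of length at most $\rho$ has action at least $\A([q,q'])$, with equality only for reparametrizations of the segment.

Let $X_m$ be the space of closed polygons made of $m$ segments, with the topology given by their vertices. It is compact and maps continuously into $\Lambda$. The next lemma is a version of Birkhoff's shortening process \cite{Bir17}.

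\begin{lem}\label{l:birkhoff}
For each $R>0$ there are an integer $m$ and a continuous map $D$, from the loops with negative action and length at most $R$ to $X_m$, such that:
\begin{itemize}
\item[(i)] each $\zeta$ is connected to $D(\zeta)$ within $\{\A\leq\A(\zeta)\}$;
\item[(ii)] if $\A(\zeta_j)$ and $\A(D(\zeta_j))$ tend to the same limit $c<0$, then a subsequence of $D(\zeta_j)$ converges to a polygon with non-constant sides that is a reparametrized periodic orbit with energy $k$ and action $c$.
\end{itemize}
\end{lem}

\begin{proof}
Choose $m\geq KR/\rho$. Starting from $\zeta(0)$, divide $\zeta$ into $m$ arcs of equal length. The division points depend continuously on $\zeta$, and are the vertices of a polygon $P(\zeta)$ whose sides have length at most $\rho$. Let $D(\zeta)$ be the polygon whose vertices are the midpoints of these sides. Replacing a growing initial portion of each arc by the segment with the same endpoints deforms $\zeta$ into $P(\zeta)$, and the action never exceeds $\A(\zeta)$. In the same way we deform $P(\zeta)$ into $D(\zeta)$. This proves~(i).

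As for~(ii), along a subsequence $P(\zeta_j)\to P_\infty$ and $D(\zeta_j)\to D_\infty$, and both limits have action $c$. The arcs of $\zeta_j$ have length at least $r/m$, because $\A(\zeta_j)<0$. If a side of $P_\infty$ were constant, then by~\eqref{e:local} the corresponding arcs would have action at least $ar/m-o(1)$, while the segments replacing them would have action $o(1)$. This contradicts $\A(\zeta_j)-\A(P(\zeta_j))\to0$, so no side of $P_\infty$ is constant. Since $\A(P_\infty)=\A(D_\infty)$, the portion of $P_\infty$ between two consecutive midpoints is a reparametrization of the corresponding side of $D_\infty$. Hence $P_\infty$ has no corners, and $D_\infty$ is as claimed.
\end{proof}

\subsection{The minimax argument}

We write $F_k$ and $\A_k$ when the energy needs to be displayed. For homotopic loops $\alpha_0,\alpha_1$, we set
\[
c_k(\alpha_0,\alpha_1):=\inf_\Gamma\max_{s\in[0,1]}\A_k(\Gamma(s)),
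\]
where $\Gamma$ ranges over the paths in $\Lambda$ from $\alpha_0$ to $\alpha_1$.

\begin{lem}\label{l:struwe}
There is a full-measure set $J\subset(e_0(L),\cu(L))$ with the following property. Let $k\in J$, and let $\alpha_0,\alpha_1$ be homotopic loops whose actions are less than $c:=c_k(\alpha_0,\alpha_1)$. There are $C,R>0$ and, for each small $\epsilon>0$, a path from $\alpha_0$ to $\alpha_1$ on which $\A_k\leq c+C\epsilon$, and all of whose loops with $\A_k\geq c-\epsilon$ have length at most $R$.
\end{lem}

\begin{proof}
Let $V$ be the maximal speed on $\{E\leq\cu(L)\}$, and let $e_0(L)<k<k+\epsilon<\cu(L)$. On $E^{-1}(k+\epsilon)$ we have $F_{k+\epsilon}=L+k+\epsilon\geq F_k+\epsilon$. By homogeneity,
\begin{equation}\label{e:monotone}
\A_{k+\epsilon}(\zeta)\geq\A_k(\zeta)+\epsilon\,\length(\zeta)/V,\qquad\forall\zeta\in\Lambda.
\end{equation}
So each function $k\mapsto c_k(\alpha_0,\alpha_1)$ is monotone, and thus differentiable almost everywhere. Fix a countable dense subset of $\Lambda$, and let $J$ be the set of energies at which this function is differentiable for all homotopic pairs in the subset.

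The loops $\alpha_0,\alpha_1$ of the statement are joined below $c$ to loops of the subset, and replacing them by those loops does not change $c$. We can thus assume that they belong to the subset. For some $C>0$ and all small $\epsilon>0$, there is then a path from $\alpha_0$ to $\alpha_1$ on which $\A_{k+\epsilon}\leq c+C\epsilon$. The lemma follows from~\eqref{e:monotone}, with $R=(C+1)V$.
\end{proof}

Let $\gamma$ and $N$ be given by Proposition~\ref{p:waist}. Attach to $\gamma$, by a path traveled back and forth, a high iterate of a contractible loop with negative action. The result is a loop $\xi$ homotopic to $\gamma$ with $\A(\xi)<\A(\gamma)$. We set
\[
c(n):=c_k(\gamma^n,\xi^n).
\]
Lemma~\ref{l:bangert} implies that $c(n)\to-\infty$ as $n\to\infty$.

\begin{lem}\label{l:barrier}
If $k$ is exceptional, then $c(n)>\A(\gamma^n)$ for all $n\geq1$.
\end{lem}

\begin{proof}
In tubular coordinates $(t,y)$ around $\gamma$, write $\theta=\theta_1(t)\,\diff t+\theta_2(t)\,\diff y$ at the points of $\gamma$. The closed form $\eta:=\theta_1(t)\,\diff t+\diff(y\,\theta_2(t))$ agrees with $\theta$ at these points. Choose a closed annular neighborhood $B\subset N$ of $\gamma$ so thin that $F\geq\eta+a|\cdot|$ on $B$, and that each of the finitely many non-iterated periodic orbits with negative action either lies in the image of $\gamma$ or is not contained in $B$.

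By~\eqref{e:waist}, every path from $\gamma^n$ to $\xi^n$ contains a first loop that touches $\partial B$. If $c(n)=\A(\gamma^n)$, we obtain loops $\zeta_j$ in $B$ that touch $\partial B$, are homotopic to $\gamma^n$ within $B$, and satisfy $\A(\zeta_j)\to\A(\gamma^n)$. Their lengths are bounded, since $a\,\length(\zeta_j)\leq\A(\zeta_j)-n\int_\gamma\eta$. Parametrized with constant speed, they have a uniform limit point $\zeta$ in the same homotopy class, and $\A(\zeta)\leq\A(\gamma^n)<0$. By~\eqref{e:waist} and Lemma~\ref{l:regular}, $\zeta$ is a reparametrized periodic orbit. It lies in $B$ and touches $\partial B$, against the choice of $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mult}]
We show that no $k\in J$ is exceptional. Suppose that one is. Since $c(n)\to-\infty$, we can fix $n$ so large that $c:=c(n)$ is negative and that the periodic orbits with energy $k$ and action $c$, if any, are iterates $\beta_1^{n_1},\dots,\beta_h^{n_h}$ to which Lemma~\ref{l:iterates} applies. The $\beta_i$ are non-iterated and pairwise distinct. By Lemma~\ref{l:barrier}, we can apply Lemma~\ref{l:struwe} to $\gamma^n$ and $\xi^n$, obtaining constants $C$ and $R$. Let $m$ and $D$ be given by Lemma~\ref{l:birkhoff} for this $R$.

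For a small $\kappa>0$, let $U_i\subset X_m$ be the set of polygons with non-constant sides that are reparametrized graphs over $\beta_i^{n_i}$ of size less than $\kappa$. These sets are open, because segments depend continuously on their endpoints in the $C^1$ topology. They are pairwise disjoint, because the $\beta_i$ have disjoint lifts to the unit tangent bundle. By Lemma~\ref{l:iterates}, any two polygons in $U_i\cap\{\A<c\}$ are joined below $c$.

Fix $\epsilon>0$ so small that $c+C\epsilon<0$ and $\A(\gamma^n)<c-\epsilon$. By Lemma~\ref{l:birkhoff}(ii) we can also require that, for all loops $\zeta$ of length at most $R$,
\begin{equation}\label{e:near}
c\leq\A(D(\zeta))\leq\A(\zeta)\leq c+C\epsilon\quad\Longrightarrow\quad D(\zeta)\in U_1\cup\dots\cup U_h.
\end{equation}
Let $\Gamma$ be the path from $\gamma^n$ to $\xi^n$ given by Lemma~\ref{l:struwe}. Finitely many components $(s_0,s_1)$ of the open set $\{\A\circ\Gamma>c-\epsilon\}$ cover the compact set $\{\A\circ\Gamma\geq c\}$. We claim that, for each of them, $\Gamma(s_0)$ and $\Gamma(s_1)$ are joined below $c$.

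Both loops have action $c-\epsilon$, and the path $D\circ\Gamma$ is defined on $[s_0,s_1]$. By Lemma~\ref{l:birkhoff}(i), it is enough to join its endpoints below $c$. The compact set $Z$ of times at which $D\circ\Gamma$ has action at least $c$ lies in $(s_0,s_1)$. By~\eqref{e:near}, it is covered by the preimages of the disjoint open sets $U_i$. Hence $Z$ is covered by finitely many disjoint closed intervals, each mapped by $D\circ\Gamma$ into a single $U_i$ and having its endpoints outside $Z$. On each such interval, we replace $D\circ\Gamma$ by a path in $\{\A<c\}$ with the same endpoints. This proves the claim.

It follows that $\gamma^n$ and $\xi^n$ are joined below $c$, which contradicts the definition of $c=c(n)$.
\end{proof}

\end{document}
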